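\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1} {\sl #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof}\ \ }
\newcommand{\rem}{\medskip\noindent{\it Remark}\ \ }
\begin{document}

\title{Half braided tensor functors on quantum group categories:
rigidity without unitarity and parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinzari and Roberts showed that braided tensor $^*$--functors from $\Rep(G_q)$ to weak half braided tensor $C^*$--categories are full. We drop unitarity and treat every complex $q\neq0$. If $q$ is not a root of unity, a tensor functor to any linear monoidal category whose unit has only scalar endomorphisms is full if and only if it respects the braiding on arrows to the unit and no such nonzero arrow has tensor square zero. At a root of unity, a right exact functor with these two properties is full if and only if it is full on the transparent objects. For $q$ not a root of unity we also classify the half braided functors to rigid abelian categories. Each is restriction to a quantum parabolic subgroup, followed by an equivalence onto a subcategory closed under subquotients.
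\end{abstract}

\section{Introduction}

A tensor functor can enlarge a category in two ways: it can create arrows between the old objects, and it can create subobjects of them. In a $C^*$--category subobjects come from projections, so a full functor does neither. In general the two questions are different. Restriction from a complex semisimple group to a Borel subgroup is full, although it breaks every representation into one dimensional pieces.

Pinzari and Roberts \cite[Theorem 3.1]{PR} proved that the braiding of a deformed compact Lie group prevents the creation of arrows. For a positive deformation parameter other than $1$ (in type $A$, a nonzero real one other than $\pm1$), every braided tensor $^*$--functor from its representation category to a weak half braided tensor $C^*$--category with irreducible unit is full. Their proof compares the braiding with the inverse of its adjoint, and concludes from the fact that the twist of a nontrivial irreducible does not have modulus one. It needs the involution, and its obstruction vanishes when the parameter has modulus one.

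Here we study both questions for an arbitrary semisimple group $G$, with no involution. We decide fullness for every $q\in\C^\times$ (Theorems 3.1 and 3.2). When $q$ is not a root of unity, all that is needed of positivity is the absence of tensor nilpotent arrows, and the hypotheses we arrive at are necessary as well as sufficient. At every root of unity rigidity fails, but any failure is already visible on the transparent objects.

Our main result, Theorem 3.3, settles the question of subobjects when $q$ is not a root of unity. Given a right braided functor from $\Rep(G_q)$ to a rigid abelian category, the subquotients of the objects in its image form the representation category of a standard parabolic subgroup of $G_q$. Thus there are exactly $2^r$ possibilities, $r$ being the rank. No finiteness condition and no fibre functor are assumed on the target. The unitary situation of \cite{PR} is the case where the parabolic subgroup is $G_q$ itself.

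Besides \cite{PR}, the closest earlier result we know is that of Bezrukavnikov \cite[Prop.\ 1]{Be} for $q=1$: the image of a central functor on $\Rep(G)$ is $\Rep(H)$ for a closed subgroup $H$. We borrow from him the idea of applying the functor to the algebra of regular functions. That restriction to the quantum Borel subgroup is central is well known, see e.g.\ \cite{JLSS}; the content of Theorem 3.3 is the converse. It implies that $\Rep(G_q)$ has the braided analogue of the incompressibility studied for symmetric categories in \cite{CEO}. Theorem 3.2 may be compared with the fact that braided functors on nondegenerate fusion categories are full \cite{DMNO}, which is false there for one sided braidings.

The obstruction behind all three theorems is that certain weights $\delta$ are forced to satisfy $q^{\ip\delta\delta}=1$. For fullness it is applied to highest weight vectors in the algebra of arrows to the unit. For the classification we show that the image of the function algebra of $G_q$ is prime, and apply the obstruction to maps between its ideals. This lets us build a fibre functor from leading terms.

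Sect.\ 2 introduces the conditions on functors and Sect.\ 3 states the results. Sect.\ 4 contains a lemma on ideals used in all the proofs, and Sect.\ 5 proves the two fullness theorems. The function algebra is studied in Sect.\ 6, and the classification is completed in Sect.\ 7.

\section{Half braided tensor functors}

Categories and functors are $\C$--linear, and $(X,Y)$ is the space of arrows from $X$ to $Y$. A {\it tensor category} is any essentially small monoidal category with bilinear tensor product and nonzero unit $\iota$. Tensor functors are strong monoidal, and their structure isomorphisms are suppressed. We call a tensor category {\it rigid abelian} if it is abelian, all objects have left and right duals, $\iota$ is simple and $(\iota,\iota)=\C$. Its tensor product is then exact in each variable.

Let $\rho:{\cal A}\to\M$ be a tensor functor, where ${\cal A}$ is additive and has a braiding $\sigma$. No braiding is given on $\M$. We call $\rho$ {\it weakly braided} if
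$$(T'\otimes T)\circ\rho\sigma(V,W)=T\otimes T',\qquad T\in(\rho V,\iota),\ T'\in(\rho W,\iota).\eqno(2.1)$$
This follows from the weakest condition considered in \cite[Sect.\ 2]{PR}, namely $(1\otimes T)\circ\rho\sigma(V,W)=T\otimes1$, and also from its right handed version. It is unchanged if $\sigma(V,W)$ is replaced by $\sigma(W,V)^{-1}$.

We call $\rho$ {\it reduced} if $T\otimes T\neq0$ for every $V$ and every nonzero $T\in(\rho V,\iota)$. This is automatic if $\M$ is a tensor $C^*$--category, as $(T\otimes T)(T\otimes T)^*=(TT^*)^2$. It is also automatic if $\M$ is rigid abelian, as $T$ and $T\otimes T$ are then epimorphisms.

Now let $\M$ be rigid abelian. We call $\rho$ {\it right braided} if
$$\rho\sigma(V,W)(\rho V\otimes Y)=Y\otimes\rho V\eqno(2.2)$$
for all $V,W$ and all subobjects $Y\subset\rho W$. It is {\it left braided} if instead $\rho\sigma(V,W)$ maps $X\otimes\rho W$ onto $\rho W\otimes X$ for all $X\subset\rho V$, and {\it half braided} if it is one or the other. Condition $(2.2)$ holds whenever the $\rho\sigma(V,W)$ extend to isomorphisms $\rho V\otimes Y\to Y\otimes\rho V$ natural in $Y\in\M$. It therefore covers braided functors to categories with a right braided symmetry in the sense of \cite{PR}, and central functors in the sense of \cite{Be, DMNO}.

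Applying $(2.2)$ to the graph of an arrow $\phi:Y\to\rho W'$, which is a subobject of $\rho(W\oplus W')$, we get
$$\rho\sigma(V,W')\circ(1\otimes\phi)=(\phi\otimes1)\circ\rho\sigma(V,W)\quad\text{on }\rho V\otimes Y.\eqno(2.3)$$
In particular, half braided functors are weakly braided.

We write $\M_\rho$ for the full subcategory of subquotients of the objects $\rho V$. It is closed under direct sums, tensor products and duals.

\section{The rigidity results}

Let $G$ be a nontrivial connected complex semisimple group, with character lattice $\Lambda$, simple roots $\alpha_1,\dots,\alpha_r$ and longest Weyl group element $w_0$. Fix a Weyl invariant inner product with $\ip\gamma\gamma\in2{\mathbb Z}$ for all roots $\gamma$; it is rational on $\Lambda$. Fix $h\in\C$ and put $q=e^h$, $q^x=e^{hx}$, $q_\gamma=q^{\ip\gamma\gamma/2}$, $q_i=q_{\alpha_i}$.

Let $U$ be Lusztig's divided power form of the quantized enveloping algebra at $q$. Let $\Rep(G_q)$ be the category of its finite dimensional type $1$ modules $V=\bigoplus_{\mu\in\Lambda}V[\mu]$, see \cite{Lu, CP}. Thus $K_i$ acts on $V[\mu]$ by $q^{\ip{\alpha_i}\mu}$, and
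$$\begin{aligned}
\Delta E_i^{(n)}&=\textstyle\sum_{a+b=n}q_i^{ab}\,E_i^{(a)}K_i^b\otimes E_i^{(b)},\\
\Delta F_i^{(n)}&=\textstyle\sum_{a+b=n}q_i^{-ab}\,F_i^{(a)}\otimes K_i^{-a}F_i^{(b)}.
\end{aligned}\eqno(3.1)$$
The antipode is denoted by $S$, and $U^+$ is the subalgebra generated by the $E_i^{(n)}$. A {\it highest weight vector} is a nonzero weight vector killed by all $E_i^{(n)}$, $n>0$. Since $S$ is bijective, if $v$ generates $V$ then $v\otimes W$ generates $V\otimes W$ and $W\otimes v$ generates $W\otimes V$.

The braiding is $\sigma(V,W)=\text{flip}\circ q^{\ip\cdot\cdot}\circ\Theta$, where $q^{\ip\cdot\cdot}$ acts on $V[\mu]\otimes W[\nu]$ by $q^{\ip\mu\nu}$, and
$$\Theta=\prod_{\gamma>0}\ \sum_{n\geq0}q_\gamma^{n(n-1)/2}(q_\gamma-q_\gamma^{-1})^n\,F_\gamma^n\otimes E_\gamma^{(n)}.\eqno(3.2)$$
The product runs over the positive roots in a suitable order. The root vectors $E_\gamma$, $F_\gamma$ have weights $\pm\gamma$, with $E_\gamma^{(n)}\in U^+$, $E_{\alpha_i}=E_i$ and $F_{\alpha_i}=F_i$. They are obtained from the generators by conjugating with Lusztig's braid group operators. These operators also show that, on any module, the set of weights is Weyl invariant and $E_\gamma$, $F_\gamma$ have the same rank. The operator attached to $w_0$ (it is $T'_{w_0,-1}$ in \cite{Lu}) gives linear bijections $t_V$ of $V$, natural in $V$, with
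$$t_V(V[\mu])=V[w_0\mu],\qquad t_{V\otimes W}=\Theta^{-1}\circ(t_V\otimes t_W).\eqno(3.3)$$
Formulas $(3.2)$ and $(3.3)$ are due to Kirillov--Reshetikhin and Levendorskii--Soibelman \cite{KR, LS}; see also \cite[Sect.\ 7]{KT} and \cite[5.3.4, Ch.\ 32]{Lu}. Our $\Theta$ is the inverse of Lusztig's.

If $q$ is not a root of unity, $U$ is the usual Drinfeld--Jimbo algebra, $\Rep(G_q)$ is semisimple, and its simple objects $V_\lambda$ have the classical characters \cite[Ch.\ 10]{CP}. Moreover
$$q^{\ip\delta\delta}\neq1\qquad\text{for }0\neq\delta\in\Lambda,\eqno(3.4)$$
because $\ip\delta\delta$ is a positive rational number. The braided categories of \cite{PR} are of this form with $q$ real, the various braidings in type $A$ corresponding to the choices of $h$.

\stat{3.1. Theorem}{Suppose that $q$ is not a root of unity, and let $\rho:\Rep(G_q)\to\M$ be a tensor functor to any tensor category.
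\begin{description}
\item{\rm a)} If $\rho$ is weakly braided and $\lambda\neq0$, every $T\in(\rho V_\lambda,\iota)$ satisfies $T^{\otimes n}=0$ for some $n$.
\item{\rm b)} If $\rho$ is weakly braided and reduced, the map $(V,W)\otimes(\iota,\iota)\to(\rho V,\rho W)$, $T\otimes z\mapsto\rho(T)\otimes z$, is bijective for all $V,W$.
\item{\rm c)} If $(\iota,\iota)=\C$, then $\rho$ is full if and only if it is weakly braided and reduced.
\end{description}}

This contains Theorem 3.1 of \cite{PR}. For a $C^*$--target it shows that $\rho$ need not preserve adjoints, and that no condition on the adjoint of the braiding is required.

\rem Nilpotent arrows do occur. Let $A=\C\oplus V_\lambda$, $\lambda\neq0$, with zero product on $V_\lambda$. This is a commutative algebra in $\Rep(G_q)$, so its free modules form a tensor category, with arrow spaces $(V,W\otimes A)$ and $(\iota,\iota)=\C$. The free module functor is weakly braided and not full.\medskip

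An object $V$ is {\it transparent} if $\sigma(W,V)\sigma(V,W)=1$ for all $W$. At roots of unity these objects are described in \cite{Ne} by means of the quantum Frobenius functor. We shall not need that description.

\stat{3.2. Theorem}{Let $q$ be a root of unity of any order. A weakly braided reduced tensor functor on $\Rep(G_q)$ which preserves cokernels is full if and only if its restriction to the transparent objects is full. There is an exact right braided functor from $\Rep(G_q)$ to a rigid abelian category which is not full.}

Suppose again that $q$ is not a root of unity. For $J\subset\{1,\dots,r\}$ let $U_J$ be the Hopf subalgebra generated by all $K_i^{\pm1}$, all $E_i$, and the $F_j$ with $j\in J$. The function algebra of the standard parabolic subgroup $P_J$ of $G_q$ consists of the restrictions to $U_J$ of the matrix coefficients of $G_q$. Accordingly, $\Rep(P_J)$ is the category of $U_J$--subquotients of objects of $\Rep(G_q)$. By $(3.2)$, restriction to $P_J$ is right braided.

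\stat{3.3. Theorem}{Suppose that $q$ is not a root of unity, and let $\rho:\Rep(G_q)\to\M$ be a right braided tensor functor to a rigid abelian category. For exactly one subset $J$ there is a tensor equivalence $\M_\rho\to\Rep(P_J)$ whose composite with $\rho$ is isomorphic, as a tensor functor, to restriction.}

\stat{3.4. Corollary}{In Theorem 3.3, suppose also that $\M$ is semisimple or that $\rho$ is left braided. Then $\rho$ is an equivalence onto $\M_\rho$. In particular, every braided tensor functor from $\Rep(G_q)$ to a braided rigid abelian category is an equivalence onto a full subcategory closed under subquotients.}

\pf We may take $\rho$ to be restriction to $P_J$. Suppose $i\notin J$, and let $v\in V_\lambda$ be a highest weight vector, where $\lambda$ is a positive multiple of the $i$-th fundamental weight. Then $\C v$ is a proper $U_J$--submodule contained in every nonzero one, so $\rho V_\lambda$ is not semisimple. Also $F_iv\neq0$, so $\sigma(v\otimes w)\notin W\otimes v$ whenever $w\in W$ is a weight vector with $E_iw\neq0$. Hence $\rho$ is not left braided.

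\rem The automorphism $E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$ reverses tensor products and exchanges the two arguments of $\sigma$. Hence left braided functors are classified in the same way by the opposite parabolic subgroups. We do not classify the categories $\M_\rho$ at roots of unity; for $q=1$ every closed subgroup of $G$ already occurs.

\section{Ideals and divided powers}

Let $A=\bigoplus_{\mu\in\Lambda}A_\mu$ be a graded unital algebra, either in vector spaces or in the ind-completion $\mathrm{Ind}\,\M$ of a rigid abelian category. The latter is a Grothendieck abelian category with simple unit, whose tensor product is exact and commutes with direct limits. An {\it ideal} will always be graded and two sided.

We write identities between arrows using variables, so that $D(x)y$ stands for $m\circ(D\otimes1)$, where $m$ is the multiplication. In $\mathrm{Ind}\,\M$ this is legitimate because the variables will always keep their order.

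A {\it higher derivation} is a sequence $D_0=1,D_1,D_2,\dots$ of homogeneous endomorphisms of the object $A$ such that, on $A_\mu\otimes A_\nu$,
$$D_n(xy)=\sum_{a+b=n}c_{a,b}(\mu,\nu)\,D_a(x)D_b(y)\eqno(4.1)$$
with nonzero scalars $c_{a,b}(\mu,\nu)$. By $(3.1)$, the sequences $E_i^{(n)}$ and $F_i^{(n)}$ will provide examples. The following is a divided power version of classical facts on derivations and skew derivations of rings, cf.\ \cite[3.3]{Di}, \cite{GL}.

\stat{4.1. Lemma}{{\rm a)} The sum of the nilpotent ideals of $A$ is stable under every higher derivation.

{\rm b)} If this sum is zero and $I'$ is an ideal, the largest ideal $I$ with $II'=0$ is stable under every higher derivation.}

\pf For an ideal $I$ put $I_k=\sum_{j\leq k}D_jI$. Solve $(4.1)$ for $xD_k(y)$ with $y$ in $I$, or for $D_k(x)y$ with $x$ in $I$. This shows, by induction on $k$, that $I_k$ is an ideal.

a) Let $I^n=0$ and $k\geq1$, and expand $0=D_{nk}(x_1\cdots x_n)$ on $I^{\otimes n}$. Every term except $D_k(x_1)\cdots D_k(x_n)$ has a factor $D_j(x_s)$ with $j<k$. Hence $I_k^n\subset I_{k-1}$, and all the $I_k$ are nilpotent.

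b) We have $I\cap I'=0$, since its square vanishes. Suppose $I_{k-1}=I$. Expanding $0=D_k(xy)$ on $I\otimes I'$ gives $I_kI'\subset I\cap I'=0$. Hence $I_k=I$.\medskip

The sum in a) is a directed union, since a sum of two nilpotent ideals is nilpotent.

\section{Proofs of Theorems 3.1 and 3.2}

Let $\rho$ be weakly braided and preserve cokernels. The second condition is automatic when $\Rep(G_q)$ is semisimple. The contravariant functor $V\mapsto(\rho V,\iota)$ is left exact, hence represented by an ind-object:
$$(\rho V,\iota)=\mathrm{Hom}_U(V,A),$$
where $A$ is a union of modules in $\Rep(G_q)$. The tensor product of arrows defines an associative unital $U$--linear product $m$ on $A$, such that $T\otimes T'$ corresponds to $v\otimes w\mapsto T(v)T'(w)$. This is the algebraic counterpart of the ergodic algebra used in \cite{PR}. Condition $(2.1)$ says that $m\circ\sigma=m$; for central functors this commutativity is familiar from \cite[Lemma 3.5]{DMNO}.

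\stat{5.1. Lemma}{Let $f\in A$ be a highest weight vector of weight $\lambda$. If $q^{\ip\lambda\lambda}\neq1$ then $f^2=0$. If $f$ is nilpotent then $(Uf)^n=0$ for some $n$.}

\pf For $y$ of weight $\mu$, $(3.2)$ gives $\sigma(y\otimes f)=q^{\ip\mu\lambda}f\otimes y$. Hence $yf=q^{\ip\mu\lambda}fy$, and $y=f$ gives the first statement. It also follows that $Af=fA$, so this is a nilpotent ideal if $f$ is nilpotent. By Lemma 4.1 a), the finite dimensional space $Uf$ then lies in a nilpotent ideal.\medskip

\noindent{\it Proof of Theorem 3.1}\ \ a) A nonzero $T$ has image $Uf\subset A$, with $f$ a highest weight vector of weight $\lambda$. By $(3.4)$ and Lemma 5.1, $(Uf)^n=0$ for some $n$, which means $T^{\otimes n}=0$.

b) By Frobenius reciprocity and semisimplicity we may take $W$ trivial and $V=V_\lambda$. For $\lambda=0$ there is nothing to prove. If $T\neq0$, reducedness gives $T^{\otimes2^k}\neq0$ for all $k$. So a) shows that $(\rho V_\lambda,\iota)=0$ for $\lambda\neq0$.

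c) Sufficiency follows from b). If $\rho$ is full, $(2.1)$ follows from the naturality of $\sigma$. Moreover a nonzero $T\in(\rho V,\iota)$ then has a right inverse, by semisimplicity, and so has $T\otimes T$.\medskip

\noindent{\it Proof of Theorem 3.2}\ \ Choose $\ell\geq1$ with $q^{\ip\lambda\mu}=1$ for all $\lambda\in\ell\Lambda$, $\mu\in\Lambda$. Since $\rho$ is reduced, $A$ has no nonzero nilpotent finite dimensional submodule. By Lemma 5.1, no highest weight vector of $A$ is nilpotent, and the weight $\delta$ of any such vector satisfies $q^{\ip\delta\delta}=1$.

We first show that {\it a highest weight vector $g\in A$ of weight $\lambda\in\ell\Lambda$ generates a transparent module $V$.} Define
$$d:V\to V\otimes V,\qquad d(w)=\sigma(g\otimes w)-w\otimes g.$$
As $K_ig=g$, $(3.1)$ shows that $d$ commutes with all $E_i^{(n)}$. Let $Z\subset V$ be the smallest subspace with $d(V)\subset V\otimes Z$; it is graded. It is also stable under $E_i^{(n)}$. This follows by induction on $n$, since $\Delta E_i^{(n)}$ is the sum of $K_i^n\otimes E_i^{(n)}$ and of terms with a lower divided power in the second factor.

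Suppose there are positive roots $\gamma$ with $q_\gamma^2\neq1$ and $F_\gamma g\neq0$. Choose one of least height, say $k$. Only roots with $q_\gamma^2\neq1$ contribute to $(3.2)$. Expand that product and consider a nonconstant monomial in the $F$'s which does not kill $g$. Its rightmost factor has height at least $k$. So its total height is at least $k$, with equality only if it is a single root vector. Consequently all weights of $Z$ have the form $\lambda-\nu$ with $\nu$ of height at least $k$. Furthermore, for a weight vector $w$, the component of $d(w)$ in $V\otimes V[\lambda-\gamma]$ is a nonzero multiple of $E_\gamma w\otimes F_\gamma g$.

Now $E_\gamma\neq0$ on $V$, because $F_\gamma\neq0$ on $V$. Thus $F_\gamma g$ lies in $Z$ and has maximal height there, so it is a highest weight vector. This gives
$$1=q^{\ip{\lambda-\gamma}{\lambda-\gamma}}=q_\gamma^2,$$
a contradiction.

Hence $F_\gamma g=0$ whenever $q_\gamma^2\neq1$. By $(3.2)$, $\sigma(g\otimes w)=w\otimes g$ for every vector $w$ in every module $W$. Also $\sigma(w\otimes g)=g\otimes w$, as $g$ is a highest weight vector. So $\sigma(W,V)\sigma(V,W)$ fixes $g\otimes W$, which generates $V\otimes W$. This proves that $V$ is transparent.

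Now let $\rho$ be full on transparent objects, and suppose that $A$ has a nonzero weight. Take a finite dimensional submodule in which it occurs. By Weyl invariance, a weight of maximal height in this submodule is nonzero, so $A$ has a highest weight vector $f$ of nonzero weight. Then $g=f^\ell$ is a highest weight vector whose weight is a nonzero element of $\ell\Lambda$. Thus $V=Ug$ is transparent and $(\rho V,\iota)\neq0$. But $(V,\C)=0$, since $V$ is generated by a vector of nonzero weight. This contradicts fullness on transparent objects.

So $U$ acts trivially on $A$, and $A=(\iota,\iota)=\C$, the trivial module being transparent. Hence $(V,\C)\to(\rho V,\iota)$ is bijective for all $V$, and $\rho$ is full by Frobenius reciprocity. The converse is trivial.

For the last statement, let $\M$ consist of the finite dimensional $U^+$--modules with a compatible grading by $\Lambda/\ell\Lambda$. The operators $K_i$ and $q^{\ip\cdot\cdot}$ depend only on this grading. So $(3.1)$ makes $\M$ a rigid abelian category, and the forgetful functor $\rho$ is exact and right braided. The generator of a Weyl module $V$ with nonzero highest weight in $\ell\Lambda$ defines an arrow $\iota\to\rho V$ which is not $U$--linear.

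\section{The function algebra in the target category}

From now on the hypotheses of Theorem 3.3 are in force. Extend $\rho$ to ind-objects. Then $(2.2)$ and $(2.3)$ remain valid, because a subobject of $\rho W$ is a directed union of subobjects, lying in $\M$, of the $\rho W'$ with $W'\subset W$ finite dimensional.

Let $R$ be the algebra of matrix coefficients $c_{\xi,v}(u)=\xi(uv)$, with product $c_{\xi,v}c_{\eta,w}=c_{\xi\otimes\eta,v\otimes w}$. The action of $U$ on $v$ makes it an algebra in $\mathrm{Ind}\,\Rep(G_q)$. This action commutes with the right action $c_{\xi,v}\cdot u=c_{\xi\circ u,v}$, and preserves the grading in which $c_{\xi,v}$ has degree $\mu$ for $\xi\in V[\mu]^*$. Hence
$$\OO:=\rho(R)=\bigoplus_\lambda V_\lambda^*\otimes\rho V_\lambda$$
is a graded algebra in $\mathrm{Ind}\,\M$ with a right action of $U$. Here $V_\lambda^*$ is just a multiplicity space. The operators $E_i$ and $F_i$ have degrees $-\alpha_i$ and $\alpha_i$, and their divided powers are higher derivations.

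\stat{6.1. Proposition}{The product of two nonzero ideals of $\OO$ is nonzero.}

\pf We first show that a nonzero $U$--stable ideal $I$ equals $\OO$. It meets some finite partial sum of the $V_\lambda^*\otimes\rho V_\lambda$. On this sum $U$ acts through the whole of $\prod\mathrm{End}(V_\lambda^*)$, by the density theorem. So $I\supset V_\lambda^*\otimes X$ for some $\lambda$ and some nonzero $X\subset\rho V_\lambda$.

Let $e:V_\lambda\otimes V'\to\C$ be the evaluation for a dual $V'$ of $V_\lambda$. Since $c_{e,v\otimes v'}=e(v\otimes v')1$, the ideal $I$ contains the subobject $\rho(e)(X\otimes\rho V')$ of the unit $\iota\subset\OO$. This subobject is nonzero because $\rho(e)$ is a duality pairing. As $\iota$ is simple, $I=\OO$.

The unit lies in no nilpotent ideal and, being simple, it does not lie in their directed union. So that union is zero, by Lemma 4.1 a). If $I'\neq0$, the largest ideal $I$ with $II'=0$ is proper, and it is $U$--stable by Lemma 4.1 b). Hence it is zero.\medskip

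We next record the commutation relations of $\OO$. Write $\Theta^{-1}=\sum_kf_k\otimes e_k$, where $e_k\in U^+$ has weight $\gamma_k$ and $f_k$ has weight $-\gamma_k$. The right action of $\Theta^{-1}q^{-\ip\cdot\cdot}$ is given on $\OO_\mu\otimes\OO_\nu$ by the locally finite sum
$$\Phi(a\otimes x)=\sum_kq^{-\ip{\mu+\gamma_k}{\nu-\gamma_k}}\,(a\cdot f_k)\otimes(x\cdot e_k).\eqno(6.1)$$
Since $\sigma$ is an intertwiner, $c_{\xi\otimes\eta,v\otimes w}=c_{(\xi\otimes\eta)\circ\sigma^{-1},\,\sigma(v\otimes w)}$. This is an identity between arrows $R\otimes R\to R$, and applying $\rho$ to it gives
$$m=m\circ\rho\sigma(R,R)\circ\Phi.\eqno(6.2)$$

Let $\N$ be the abelian category of graded right $\OO$--modules $M$ in $\mathrm{Ind}\,\M$, equipped with operators $E_i$ of degree $-\alpha_i$ such that
$$(xa)\cdot E_i=(x\cdot E_i)a+q^{\ip{\alpha_i}\mu}x(a\cdot E_i)\quad\text{on }M_\mu\otimes\OO.$$
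Let $L_\mu\in\N$ be $\OO$ with all degrees lowered by $\mu$ and with $E_i$ multiplied by $q^{-\ip{\alpha_i}\mu}$. Its subobjects in $\N$ are the graded right $\OO$--submodules $I\subset\OO$ stable under the $E_i$. These are two sided ideals. Indeed $\Phi$ preserves $\OO\otimes I$, so $(6.2)$ and $(2.2)$ give $\OO I\subset I\OO$.

The obstruction now takes the following form.

\stat{6.2. Lemma}{If $I\subset L_\nu$ is a subobject and $\delta\neq0$, every arrow $\phi:I\to L_{\nu+\delta}$ of $\N$ is zero.}

\pf Regard $\phi$ as a right $\OO$--linear arrow $I\to\OO$ of degree $\delta$. It satisfies $\phi(x)\cdot e_k=q^{\ip{\gamma_k}\delta}\phi(x\cdot e_k)$. By $(6.1)$,
$$\Phi\circ(1\otimes\phi)=q^{-\ip\mu\delta}(1\otimes\phi)\circ\Phi\quad\text{on }\OO_\mu\otimes I.$$
Compose with $m\circ\rho\sigma(R,R)$, and use $(6.2)$, $(2.3)$ and right linearity. We obtain
$$\phi(ax)=q^{\ip\mu\delta}a\phi(x)\quad\text{on }\OO_\mu\otimes I.\eqno(6.3)$$
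For $x,y$ in $I$, with $x$ of degree $\mu$, we thus have $\phi(x)y=\phi(xy)=q^{\ip\mu\delta}x\phi(y)$. These arrows take values in $I$, so we may apply $\phi$ again. Using $(6.3)$ on the left hand side and right linearity on the right hand side, we get
$$q^{\ip{\mu+\delta}\delta}\phi(x)\phi(y)=q^{\ip\mu\delta}\phi(x)\phi(y).$$
By $(3.4)$ the ideal $\phi(I)$ has square zero, and Prop.\ 6.1 gives $\phi=0$.\medskip

Call $M\in\N$ {\it torsion} if $MI=0$ for some nonzero ideal $I$. By Prop.\ 6.1 the torsion objects form a Serre subcategory. Let $\overline\N$ be the quotient category \cite{Ga}.

Again by Prop.\ 6.1, $L_\mu$ has no nonzero torsion subobject. On the other hand, for a nonzero subobject $I$, the quotient $L_\mu/I$ is killed by the ideal $I$. So $L_\mu$ is simple in $\overline\N$, and every arrow $L_\mu\to L_\nu$ of $\overline\N$ is represented by an arrow of $\N$ defined on a nonzero subobject of $L_\mu$. By Lemma 6.2, {\it the $L_\mu$ are pairwise nonisomorphic simple objects of $\overline\N$.}

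Consider the exact functor
$$\M\to\overline\N,\qquad X\mapsto X\otimes\OO,$$
where all the structure is carried by the second factor. If $X\neq0$, the evaluation $X^*\otimes X\to\iota$ is an epimorphism. So $(X\otimes\OO)I=X\otimes I\neq0$ for every nonzero ideal $I$, and the functor is faithful.

Let $\underline V$ be the vector space underlying $V$, with dual bases $(v_k)$, $(\xi_k)$. The map $v\otimes a\mapsto\sum_kv_k\otimes c_{\xi_k,v}a$ from $V\otimes R$ to $\underline V\otimes R$ is $U$--linear. It is bijective because the matrix $(c_{\xi_k,v_l})$ is invertible. Applying $\rho$, we get isomorphisms of right $\OO$--modules
$$\chi_V:\rho V\otimes\OO\to\underline V\otimes\OO,$$
natural in $V$. They preserve degrees if $V[\mu]$ is given degree $-\mu$. By the antipode axiom they carry the right action of $u\in U$ to
$$(v\otimes a)\cdot u=\sum S(u_{(1)})v\otimes a\cdot u_{(2)}.\eqno(6.4)$$

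Fix a translation invariant total order on $\Lambda$ in which the $\alpha_i$ are positive, and put $V_{\geq\mu}=\bigoplus_{\nu\geq\mu}V[\nu]$. By $(6.4)$, the $V_{\geq\mu}\otimes\OO$ form a filtration of $\underline V\otimes\OO$ in $\N$, with successive quotients $V[\mu]\otimes L_\mu$.

In particular $\rho V\otimes\OO$ has length $\dim V$ in $\overline\N$, so $\rho V$ has length at most $\dim V$. All objects of $\M_\rho$ thus have finite length. The spaces $(X,Y)\cong(\iota,Y\otimes X^*)$ are then finite dimensional, and simple objects of $\M_\rho$ have only scalar endomorphisms.

\stat{6.3. Lemma}{The endomorphisms of $L_\mu$ in $\overline\N$ are scalars.}

\pf Let $\xi_\lambda$ span $V_\lambda[w_0\lambda]^*$. For a nonzero $X\subset\rho V_\lambda$, consider
$$(\xi_\lambda\otimes1)\circ\chi_{V_\lambda}:X\otimes\OO\to L_{w_0\lambda}.$$
On $X\otimes\iota$ this is the inclusion $\xi_\lambda\otimes X\subset\OO$, so it is nonzero. Hence $L_{w_0\lambda}$ is a composition factor of $X\otimes\OO$ in $\overline\N$. It occurs only once in $\rho V_\lambda\otimes\OO$, so $\rho V_\lambda$ has a unique simple subobject $X_\lambda$.

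Represent an endomorphism of $L_\mu$ by $\phi:I\to L_\mu$, with $I\neq0$. The joint kernel of the $E_i$ on $\OO$ is $\bigoplus_\lambda\xi_\lambda\otimes\rho V_\lambda$, and its summands have distinct degrees. It meets $I$, since long enough products of the $E_i$ vanish on any finite partial sum of $\OO$. As $I$ is graded, it contains some $\xi_\lambda\otimes X_\lambda$.

Now $\phi$ maps this simple object into $\xi_\lambda\otimes\rho V_\lambda$, hence into itself, and so acts on it by a scalar $c$. Then $\phi-c$ has nonzero kernel. Its image is therefore torsion, hence zero.

\section{Proof of Theorem 3.3}

We first construct a fibre functor on $\M_\rho$. Consider objects $M$ of $\overline\N$ having a finite decreasing filtration $(M_{\geq\mu})_{\mu\in\Lambda}$ with $\gr_\mu M$ a finite direct sum of copies of $L_\mu$. Subobjects and quotients inherit such a filtration. Every arrow $M\to M'$ respects the filtrations, since $M_{\geq\mu}$ and $M'/M'_{\geq\mu}$ have no common composition factor. So the filtration is unique and each $\gr_\mu$ is exact. By Lemma 6.3,
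$$\tau_0(X)=\bigoplus_\mu\mathrm{Hom}_{\overline\N}\big(L_\mu,\gr_\mu(X\otimes\OO)\big)$$
is an exact faithful functor from $\M_\rho$ to finite dimensional vector spaces, and $\chi_V$ identifies $\tau_0(\rho V)$ with $\underline V$, naturally in $V$.

For $X\subset\rho V$ we thus get a graded subspace $\tau_0X\subset V$, which has the following description. Let $\ini_\mu X\subset V[\mu]\otimes\OO$ be the image of $\chi_V(X\otimes\OO)\cap(V_{\geq\mu}\otimes\OO)$. Then {\it $(\tau_0X)[\mu]$ is the smallest subspace $Z\subset V[\mu]$ with $\ini_\mu X\subset Z\otimes\OO$.} Indeed, $\ini_\mu X$ equals $(\tau_0X)[\mu]\otimes L_\mu$ in $\overline\N$. Since $(V[\mu]/Z)\otimes L_\mu$ has no nonzero torsion subobject, the inclusion holds in $\N$ exactly when it holds in $\overline\N$.

\stat{7.1. Lemma}{For $X\subset\rho V$ and $Y\subset\rho W$,
$$\tau_0(X\otimes Y)=\Theta^{-1}(\tau_0X\otimes\tau_0Y).$$}

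\pf By $(6.4)$, $F_i$ acts on $\underline V\otimes\OO$ as $S(F_i)\otimes K_i^{-1}+1\otimes F_i$, and this operator preserves $\chi_V(X\otimes\OO)$. It maps $V_{\geq\mu}\otimes\OO$ into $V_{\geq\mu-\alpha_i}\otimes\OO$, and only its first term survives on the graded pieces. So $S(F_i)\otimes K_i^{-1}$ maps $\ini_\mu X$ into $\ini_{\mu-\alpha_i}X$. Since $S(F_i)=-F_iK_i$, the above description shows that $\tau_0X$ is stable under all $F_i$. In particular $\Theta$ preserves $\tau_0X\otimes W$.

Next, $\chi_{V\otimes W}$ is obtained by first applying $1\otimes\chi_W$, and then applying $\chi_V$ to each of the $\dim W$ copies of $\rho V\otimes\OO$. So the image of $X\otimes\rho W\otimes\OO$ is the direct sum of copies of $\chi_V(X\otimes\OO)$, indexed by a weight basis of $W$. Taking leading terms,
$$\tau_0(X\otimes\rho W)=\tau_0X\otimes W=\Theta^{-1}(\tau_0X\otimes W).$$
In the same way $\tau_0(Y\otimes\rho V)=\tau_0Y\otimes V$. By $(2.2)$ and the functoriality of $\tau_0$,
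$$\tau_0(\rho V\otimes Y)=\sigma(V,W)^{-1}(\tau_0Y\otimes V)=\Theta^{-1}(V\otimes\tau_0Y).$$
Finally, $X\otimes Y=(X\otimes\rho W)\cap(\rho V\otimes Y)$, and $\tau_0$ preserves intersections.\medskip

Let $\tau$ be the functor $\tau_0$, with the identification $\tau_0(\rho V)=\underline V$ now followed by $t_V^{-1}$. Thus $\tau X=t_V^{-1}\tau_0X$ for $X\subset\rho V$, and still $\tau\rho(T)=T$. By $(3.3)$ and Lemma 7.1, $\tau X$ is graded and
$$\tau(X\otimes Y)=\tau X\otimes\tau Y.\eqno(7.1)$$

Arrows will be handled through their graphs. Let $f:X/X'\to Y/Y'$ be an arrow between subquotients of $\rho V$ and $\rho W$, and let $\Gamma\subset X\oplus Y\subset\rho(V\oplus W)$ be the preimage of its graph. The two projections of $V\oplus W$ induce arrows $p_1:\Gamma\to X/X'$ and $p_2:\Gamma\to Y/Y'$, and
$$f\circ p_1=p_2,\qquad p_1\text{ is an epimorphism}.\eqno(7.2)$$

\stat{7.2. Proposition}{$\tau$ is an exact faithful tensor functor, and $\tau\rho$ is the forgetful tensor functor.}

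\pf We have $(X/X')\otimes(Y/Y')=(X\otimes Y)/(X'\otimes Y+X\otimes Y')$. So $(7.1)$ and exactness provide isomorphisms
$$\tau(X/X')\otimes\tau(Y/Y')\to\tau\big((X/X')\otimes(Y/Y')\big).$$
They are natural, in each variable, for arrows induced by arrows of $\Rep(G_q)$. By $(7.2)$ they are natural for all arrows. In particular they do not depend on the presentation of an object as a subquotient. The associativity and unit axioms hold because these isomorphisms are induced by identity maps of tensor products of vector spaces.\medskip

Call a subspace of $V$ {\it admissible} if it equals $\tau X$ for some $X\subset\rho V$. All $U$--submodules are admissible. Admissibility is preserved by intersections, tensor products and images under intertwiners.

For each $i$ choose a positive multiple $\lambda_i\in\Lambda$ of the $i$-th fundamental weight. Writing $v_\lambda$ for a highest weight vector of $V_\lambda$, put
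$$J=\{i:\ \C v_{\lambda_i}\text{ is not admissible}\}.$$

\stat{7.3. Lemma}{Every admissible subspace is a $U_J$--submodule.}

\pf Let $Z=\tau X\subset V$. By $(2.2)$ and $(7.1)$, $\sigma(W,V)(W\otimes Z)=Z\otimes W$ for all $W$. Take $w\in W[\mu]$ with $F_iw\neq0$, and a weight vector $z\in Z$. The component of $\sigma(w\otimes z)$ in $V\otimes W[\mu-\alpha_i]$ is a nonzero multiple of $E_iz\otimes F_iw$. So admissible subspaces are stable under all $E_i$.

Now let $i\in J$, $W=V_{\lambda_i}$ and $v=v_{\lambda_i}$. The arrow $X\otimes\rho W\to\rho W\otimes(\rho V/X)$ induced by $\rho\sigma(V,W)$ corresponds by duality to an arrow $\rho W\to{}^*X\otimes\rho W\otimes(\rho V/X)$. By Prop.\ 7.2, $\tau$ takes the kernel of the latter to
$$Y=\{w\in W:\ \sigma(V,W)(Z\otimes w)\subset W\otimes Z\}.$$
So $Y$ is admissible. It contains $v$ by $(3.2)$, and $Y\neq\C v$ because $i\in J$.

Take a weight vector of maximal height in $Y\setminus\C v$. Some $E_j$ maps it to a nonzero multiple of $v$, so its weight is $\lambda_i-\alpha_j$. This forces $j=i$ and $F_iv\in Y$. For a weight vector $z\in Z$, $(3.2)$ gives
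$$\sigma(z\otimes F_iv)=c_1\,F_iv\otimes z+c_2\,v\otimes F_iz,\qquad c_2\neq0.$$
Hence $F_iz\in Z$.

\stat{7.4. Lemma}{Every $U_J$--submodule $Z\subset V$ is admissible.}

\pf Let $\lambda=n\sum_{i\notin J}\lambda_i$, with $n$ large. The line $\C v_\lambda$ is admissible, being the image of a tensor product of admissible lines under an intertwiner. The $U_J$--submodules of $V\otimes v_\lambda$ are exactly the spaces $Z'\otimes v_\lambda$ with $Z'$ a $U_J$--submodule of $V$.

Let $s=\dim\{v\in V:E_jv=0\text{ for all }j\in J\}$. This is the length of $V$ over the Levi subalgebra of $U_J$, so $V$ has length at most $s$ over $U_J$. We claim that $V\otimes V_\lambda$ has length $s$ over $U$. Both numbers are determined by characters, so we may compute them for the Lie algebra of $G$. There, for $\lambda+\mu$ dominant, the multiplicity of $V_{\lambda+\mu}$ in $V\otimes V_\lambda$ is
$$\dim\{v\in V[\mu]:\ E_i^{\ip\lambda{\alpha_i^\vee}+1}v=0\text{ for all }i\}$$
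by \cite[Theorem 2.1]{PRV}. The exponent is $1$ for $i\in J$, and the conditions with $i\notin J$ are vacuous for large $n$. Summing over $\mu$ proves the claim.

Take any composition series $(Z_k)$ of $V$ over $U_J$. Each factor is generated by a weight vector killed by all $E_i$. Hence so is the $U$--module $U(Z_k\otimes v_\lambda)/U(Z_{k-1}\otimes v_\lambda)$, which is therefore simple or zero. There are at most $s$ of these quotients, and $U(V\otimes v_\lambda)=V\otimes V_\lambda$ has length $s$. So none of them is zero. It follows that $Z'\mapsto U(Z'\otimes v_\lambda)$ preserves strict inclusions of $U_J$--submodules.

Define $Z'$ by $Z'\otimes v_\lambda=U(Z\otimes v_\lambda)\cap(V\otimes v_\lambda)$. Then $Z'$ is a $U_J$--submodule containing $Z$, and $U(Z'\otimes v_\lambda)=U(Z\otimes v_\lambda)$. So $Z'=Z$, and $Z\otimes v_\lambda$ is an intersection of admissible subspaces. Finally, if $e:V_\lambda\otimes V'\to\C$ is the evaluation for a dual $V'$, then $Z=(1\otimes e)(Z\otimes v_\lambda\otimes V')$ is admissible.\medskip

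We can now finish the proof of Theorem 3.3. By Lemma 7.3, $\tau(X/X')=\tau X/\tau X'$ is an object of $\Rep(P_J)$. By $(7.2)$, $\tau$ takes all arrows to $U_J$--linear maps; in particular the module structure does not depend on the presentation. So $\tau$ is an exact faithful tensor functor $\M_\rho\to\Rep(P_J)$, and $\tau\rho$ is restriction. It is essentially surjective by Lemma 7.4.

To see that $\tau$ is full, let $\psi:\tau X/\tau X'\to\tau Y/\tau Y'$ be $U_J$--linear. The preimage of its graph in $\tau X\oplus\tau Y$ is a $U_J$--submodule of $V\oplus W$, hence equals $\tau\Gamma$ for some $\Gamma\subset\rho(V\oplus W)$. An exact faithful functor reflects isomorphisms and inclusions between subobjects. So $X'\oplus Y'\subset\Gamma\subset X\oplus Y$, and $\Gamma/(X'\oplus Y')$ projects isomorphically onto $X/X'$. It is thus the graph of an arrow $f$, and $\tau f=\psi$.

It remains to prove uniqueness. For any subset $J$, the object $V_{\lambda_i}$ of $\Rep(P_J)$ has a one dimensional, that is invertible, subobject exactly when $i\notin J$. So $J$ must be the set of those $i$ for which $\rho V_{\lambda_i}$ has no invertible subobject. This completes the proof.

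\end{document}
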